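\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{bbm}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Hm}{\mathcal H^{n-1}}
\newcommand{\Ln}{\mathcal L^{n}}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\wto}{\overset{*}{\rightharpoonup}}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width
0.13ex\vrule height 0.13ex depth 0pt width 1.1ex}}
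\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks[3]

\begin{document}
\title[Exceptional sets for weak* convergence in $\BV$]{Sharp exceptional sets and a strong law for the weak* convergence of $\BV$ functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the size of the set $E$ where the precise representatives of a weakly* convergent sequence in $\BV(\R^n)$, $n\ge2$, fail to converge along a suitable subsequence. For a gauge function $h$, one can always achieve $\mathcal H^h(E)=0$ if and only if $h(r)=o(r^{n-1})$. In general $E$ cannot be made $\sigma$-finite with respect to $\Hm$, which settles a question of Beck and Lahti, and we characterize the defect measures for which it always can. On the other hand, there is always a subsequence whose Ces\`aro means converge $\Hm$-almost everywhere, and outside of a $\sigma$-finite set their limit is the precise representative of the weak* limit.
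\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$. We call a sequence $\{u_i\}_{i\in\N}$ in $\BV(\R^n)$ \emph{admissible}, with limit $u\in\BV(\R^n)$, if $\sup_i|Du_i|(\R^n)<\infty$ and $u_i\to u$ holds $\Ln$-almost everywhere. Every weakly* convergent sequence has an admissible subsequence. To an admissible sequence, and likewise to each of its subsequences, we associate the \emph{exceptional set}
\[
E\coloneqq\{x\in\R^n\colon u_i^*(x)\not\to u^*(x)\},
\]
where the star denotes the precise representative. We ask how small $E$ can be made by the choice of a subsequence. Unless another measure is named, the term \emph{$\sigma$-finite} refers to $\Hm$.

If the convergence is strict, Lahti \cite{La} showed that a subsequence converges $\Hm$-almost everywhere outside of the jump set of $u$. For general admissible sequences, Beck and Lahti proved that a subsequence satisfies $\dim_{\mathcal H}(E)\le n-1$, and that for a given $w\in\BV(\R^n)$ a subsequence satisfies $|D^dw|(E)=0$, where $D^dw$ is the diffuse part of $Dw$; see \cite[Theorems 1.1 and 1.2]{BL}. Both results would follow if $E$ could be made $\sigma$-finite. Whether this is possible is left open in \cite[Example 5.3]{BL}; it is shown in \cite[Section 6]{BL} to be possible on the real line and for decreasing sequences.

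Our first result replaces the dimension bound by the optimal statement on the scale of Hausdorff measures. By a \emph{gauge function} we mean a nondecreasing function $h\colon(0,\infty)\to(0,\infty)$ with $h(0+)=0$ such that $r^{-n}h(r)$ is nonincreasing. The last condition is only a normalization, see Remark~\ref{rem:gauge}.

\begin{theorem}\label{thm:gauge}
Let $h$ be a gauge function.
\begin{enumerate}[\upshape(i)]
\item If $\lim_{r\to0}h(r)/r^{n-1}=0$, then every admissible sequence has a subsequence with $\mathcal H^h(E)=0$.
\item Otherwise, there is an admissible sequence of characteristic functions, with limit~$0$, such that for every subsequence the set $E$ is not $\sigma$-finite with respect to $\mathcal H^h$.
\end{enumerate}
\end{theorem}

The choice $h(r)=r^{n-1}/\log(e+1/r)$ already improves \cite[Theorem 1.1]{BL}, while $h(r)=r^{n-1}$ shows that $E$ cannot in general be made $\sigma$-finite, in any dimension $n\ge2$. We next identify the obstruction. We say that an admissible sequence has the \emph{defect measure} $\mu$ if $|D(u_i-u)|\wto\mu$; this can always be arranged by passing to a subsequence.

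\begin{theorem}\label{thm:defect}
For a finite positive Radon measure $\mu$ on $\R^n$ the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item Every admissible sequence with defect measure $\mu$ has a subsequence for which $E$ is $\sigma$-finite.
\item The measure $\mu$ is concentrated on a $\sigma$-finite $G_\delta$ set.
\end{enumerate}
The equivalence remains true if ``$\sigma$-finite'' is replaced in both places by ``of finite $\Hm$-measure'', or by ``$\Hm$-negligible''.
\end{theorem}

The $G_\delta$ condition matters: (ii) can fail for a measure carried by countably many parallel hyperplanes, see Example~\ref{ex:planes}. This phenomenon also lies behind the second part of the following theorem, in which the Hausdorff measure is replaced by a finite measure.

\begin{theorem}\label{thm:measures}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item Let $\nu$ be a finite positive Radon measure on $\R^n$. Every admissible sequence has a subsequence with $\nu(E)=0$ if and only if $\nu$ vanishes on all $\sigma$-finite sets.
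\item There is an admissible sequence such that for each of its subsequences one can find a continuous function $w\in\BV(\R^n)$ whose Cantor part satisfies $|D^cw|(E)>0$.
\end{enumerate}
\end{theorem}

Part (i) contains \cite[Theorems 1.2 and 4.1]{BL}, see Remark~\ref{rem:BL}. Part (ii) shows that the dependence of the subsequence on $w$ in \cite[Theorem 1.2]{BL} cannot be removed.

All of these obstructions disappear after averaging. Our last result is a version of Koml\'os' strong law \cite{Ko} for the measure $\Hm$ on the whole of $\R^n$, where the classical theorem does not apply because the measure is not $\sigma$-finite.

\begin{theorem}\label{thm:cesaro}
Let $\{u_i\}_{i\in\N}$ be admissible, with limit $u$ and defect measure $\mu$. Then there exist a subsequence and a function $g\in L^1(\R^n,\Hm)$ such that every further subsequence \textup{(}not relabeled\textup{)} satisfies
\begin{equation}\label{eq:cesaro}
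\frac1N\sum_{i=1}^Nu_i^*(x)\to u^*(x)+g(x)\quad\text{for $\Hm$-almost every }x\in\R^n
\end{equation}
and, with a constant $C$ depending only on $n$,
\begin{equation}\label{eq:fatou}
\int_B\limsup_{N\to\infty}\frac1N\sum_{i=1}^N|u_i^*-u^*|\,d\Hm\le C\mu(B)\quad\text{for all Borel sets }B\subset\R^n.
\end{equation}
In particular, $\frac1N\sum_{i=1}^N|u_i^*(x)-u^*(x)|\to0$ for every $x$ outside of a $\sigma$-finite set.
\end{theorem}

Thus in the Ces\`aro sense the exceptional set is always $\sigma$-finite, and a single subsequence serves all the gauge functions of Theorem~\ref{thm:gauge}(i) and all the measures $|D^dw|$ at once.

The positive parts of Theorems~\ref{thm:gauge}--\ref{thm:measures} are derived in Section~\ref{sec:content} from one estimate for Hausdorff contents. Theorem~\ref{thm:cesaro} is proved in Section~\ref{sec:cesaro} by a martingale argument that works for all Frostman measures simultaneously. The sequences with large exceptional sets are constructed in Section~\ref{sec:large}, and Section~\ref{sec:remarks} collects some further comments.

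\section{Notation and preliminaries}\label{sec:prelim}

\subsection{General notation}
The letter $C$ stands for positive constants that depend only on $n$. Measures are positive Borel measures, and $B(x,r)$ is the open ball. For sets we write $\limsup_iA_i\coloneqq\bigcap_k\bigcup_{i\ge k}A_i$. The measure $\mathcal H^h$ is defined by means of the sums $\sum_jh(\diam S_j)$, with $h(0)\coloneqq0$.

For $k\in\N_0$, the family $\D_k$ of \emph{dyadic cubes} of generation $k$ consists of the cubes $2^{-k}(z+[0,1)^n)$ with $z\in\Z^n$. In Section~\ref{sec:cesaro} we translate the whole grid by a fixed vector, which affects none of the constants. The side length of a cube $Q$ is $\ell(Q)$, and $3Q$ is the concentric \emph{open} cube of side length $3\ell(Q)$.

\subsection{Hausdorff measures and contents}
For $\delta\in(0,1]$ and $A\subset\R^n$ let
\[
\Lambda_\delta(A)\coloneqq\inf\Big\{\sum_j\ell(Q_j)^{n-1}\colon A\subset\bigcup_jQ_j,\ Q_j\text{ dyadic},\ \ell(Q_j)\le\delta\Big\}.
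\]
We have $\Lambda_\delta\le C\Hm$, and $\sum_j\Lambda_1(A_j)<\infty$ implies $\Hm(\limsup_jA_j)=0$. A finite measure $\nu$ is a \emph{Frostman measure} if $\nu(Q)\le\ell(Q)^{n-1}$ for all dyadic cubes $Q$. In that case $\nu\le\Lambda_\delta$ on Borel sets. We need the following standard facts.

\begin{enumerate}[(F1)]
\item For a finite measure $\mu$, the Borel set
\[
\Theta_\mu\coloneqq\Big\{x\in\R^n\colon\limsup_{r\to0}r^{1-n}\mu(B(x,r))>0\Big\}
\]
is $\sigma$-finite, and $\mu$ vanishes on the $\sigma$-finite subsets of $\R^n\setminus\Theta_\mu$; see \cite[Theorem 2.56]{AFP}. By Egorov's theorem, $\mu$-almost all of $\R^n\setminus\Theta_\mu$ is covered by countably many compact sets $K$ with
\begin{equation}\label{eq:decay}
\lim_{k\to\infty}\max_{Q\in\D_k}\frac{\mu(K\cap Q)}{\ell(Q)^{n-1}}=0.
\end{equation}
\item There is $c_n>0$ such that every $\sigma$-finite Borel set is, up to an $\Hm$-negligible set, a countable disjoint union of Borel sets $Z_m$, each contained in a dyadic cube, for which $c_n\Hm\mres Z_m$ is a Frostman measure. To see this, apply the upper density bound \cite[Theorem 6.2]{Ma} to pieces of finite measure, split them into sets where the bound holds uniformly for small radii, and intersect these with small cubes.
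\item For every Borel set $A$, the value $\Hm(A)$ is the supremum of $\Hm(K)$ over the compact sets $K\subset A$ with $\Hm(K)<\infty$. This is the theorem of Besicovitch and Davies, see \cite{Da} and \cite[Chapter 8]{Ma}.
\item Every $\Hm$-negligible set is contained in an $\Hm$-negligible $G_\delta$ set.
\end{enumerate}

We also use Koml\'os' theorem \cite{Ko}: on a finite measure space, every bounded sequence in $L^1$ has a subsequence such that the Ces\`aro means of all further subsequences converge almost everywhere to one and the same integrable function.

\subsection{Functions of bounded variation}
Our reference is \cite{AFP}. For $v\in\BV(\R^n)$ we let $v^*(x)$ be the limit as $r\to0$ of the mean values of $v$ on $B(x,r)$ if a finite limit exists, and $v^*(x)\coloneqq0$ otherwise. This is a Borel function. By \cite[Theorem 3.78]{AFP}, $\Hm$-almost every point $x$ is either a Lebesgue point of $v$, with Lebesgue value $v^*(x)$, or a jump point, where $v^*(x)$ is the mean of the two one-sided approximate limits.

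An admissible sequence converges to its limit in $L^1_{\rm loc}(\R^n)$ by \cite[Proposition 2.2]{BL}. Throughout, we abbreviate
\[
d_i\coloneqq u_i^*-u^*,
\]
and we note that $d_i=(u_i-u)^*$ holds $\Hm$-almost everywhere.

\section{Pointwise convergence via a content estimate}\label{sec:content}

In this section we bound the contents of the level sets of $d_i$ by the defect measure. The covering argument is that of Gustin's boxing inequality \cite{Gu}, and it is used in a similar way in \cite[Proposition 6.3]{BL}. Inequalities between a fixed measure and the perimeter on sets of small volume are studied in depth in \cite{Sch}.

\begin{proposition}\label{prop:content}
Let $\{u_i\}_{i\in\N}$ be admissible with defect measure $\mu$. Then for all compact sets $K\subset\R^n$, $t>0$ and $\delta\in(0,1]$ we have
\begin{equation}\label{eq:strong}
\limsup_{i\to\infty}\int_t^\infty\Lambda_\delta(K\cap\{|d_i|>s\})\,ds\le C\mu(K),
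\end{equation}
and consequently
\begin{equation}\label{eq:weak}
\limsup_{i\to\infty}\Lambda_\delta(K\cap\{|d_i|>t\})\le\frac Ct\,\mu(K).
\end{equation}
\end{proposition}

\begin{proof}
Let $0<\rho\le\delta$ and let $U$ be the open $\rho$-neighborhood of $K$. Take $i$ so large that $v\coloneqq u_i-u$ satisfies $\int_U|v|\,d\Ln\le\frac t4\Ln(B(0,\rho))$. Let $s\ge t$ be such that $A_s\coloneqq\{|v|>s\}$ has finite perimeter, and let $x\in K$ be a Lebesgue or jump point of $v$ with $|v^*(x)|>s$. Then $A_s$ has lower density at least $1/2$ at $x$. By Chebyshev's inequality it fills at most a quarter of $B(x,\rho)$. Hence there is $r_x\in(0,\rho]$ such that $A_s$ fills exactly a quarter of $B(x,r_x)$, and the relative isoperimetric inequality gives
\[
r_x^{n-1}\le C|D\one_{A_s}|(B(x,r_x)).
\]
By the $5r$-covering theorem we find disjoint balls $B(x_j,r_j)\subset U$ of this kind such that the balls $B(x_j,5r_j)$ cover $\Hm$-almost all of $K\cap\{|d_i|>s\}$. Each of the enlarged balls is covered by at most $C$ dyadic cubes with side length in $(r_j/2,r_j]$. Therefore
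\[
\Lambda_\delta(K\cap\{|d_i|>s\})\le C|D\one_{A_s}|(U).
\]
By the coarea formula for $|v|$, the integral in \eqref{eq:strong} is thus at most $C|D(u_i-u)|(U)$. The upper limit of this quantity is at most $C\mu(\overline U)$, and letting $\rho\to0$ yields \eqref{eq:strong}. Integration over $(t/2,t)$ gives \eqref{eq:weak}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauge}\textup{(i)}]
We may assume that the sequence has a defect measure $\mu$. For $j\in\N$ choose $\delta_j\in(0,1/j]$ such that $h(\sqrt n\,r)\le j^{-1}2^{-j}r^{n-1}$ for $r\le\delta_j$. By \eqref{eq:weak} there are indices $i_1<i_2<\dots$ such that the sets $A_j\coloneqq B(0,j)\cap\{|d_{i_j}|>1/j\}$ satisfy $\Lambda_{\delta_j}(A_j)<Cj(\mu(\R^n)+1)$. So $A_j$ is covered by cubes $Q$ of side length at most $1/j$ with
\[
\sum_Qh(\diam Q)\le C2^{-j}(\mu(\R^n)+1).
\]
It follows that $\mathcal H^h(\limsup_jA_j)=0$, and $d_{i_j}\to0$ outside of this set.
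\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:defect}, \textup{(ii)}$\Rightarrow$\textup{(i)}]
Let $G$ be a $G_\delta$ set on which $\mu$ is concentrated. Then $\R^n\setminus G$ is the union of an increasing sequence of compact sets $K_j$ with $\mu(K_j)=0$. By \eqref{eq:weak} we can choose $i_1<i_2<\dots$ with $\Lambda_1(K_j\cap\{|d_{i_j}|>1/j\})\le2^{-j}$. For this subsequence we get $\Hm(E\setminus G)=0$, which proves all three versions of the implication.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measures}\textup{(i)}]
Suppose that $\nu$ vanishes on $\sigma$-finite sets, and assume as before that the sequence has a defect measure $\mu$. Since $\nu(\Theta_\nu)=0$, by (F1) $\nu$-almost all of $\R^n$ is covered by countably many compact sets $K$ that satisfy \eqref{eq:decay} with $\nu$ in place of $\mu$. Given such a set and $\eps>0$, we have $\nu\mres K\le\eps\Lambda_\delta$ for small $\delta$. Hence \eqref{eq:weak} gives
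\[
\limsup_{i\to\infty}\nu(K\cap\{|d_i|>t\})\le\frac{C\eps}t\,\mu(\R^n)\quad\text{for all }t>0.
\]
Thus $d_i\to0$ in $\nu$-measure, and a subsequence converges $\nu$-almost everywhere.

Conversely, if $\nu$ charges a $\sigma$-finite set, then it charges a compact set $K$ with $\Hm(K)<\infty$. Cover $K$ by finitely many open balls that meet $K$ and have radii $r_j\le2^{-i}$ with $\sum_jr_j^{n-1}\le C(\Hm(K)+1)$, and let $u_i$ be the characteristic function of their union. The perimeters are bounded and the volumes are summable, so the sequence is admissible with limit $0$. But $u_i^*=1$ on $K$ for all $i$, and so $K\subset E$ for every subsequence.
\end{proof}

\section{Pointwise convergence of Ces\`aro means}\label{sec:cesaro}

In this section we prove Theorem~\ref{thm:cesaro}. Truncation and martingale differences are familiar from the proofs of Koml\'os' theorem, see \cite{Ko,Ch}. There the subsequence depends on the underlying measure, whereas we need one subsequence for all Frostman measures $\nu$. We obtain it by majorizing $|d_i|$ with dyadic step functions whose conditional expectations with respect to any such $\nu$ are bounded in terms of $\mu$.

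Only countably many hyperplanes parallel to the coordinate hyperplanes are charged by $\mu$. We can therefore translate the grid so that $\mu(\partial Q)=0$ for all dyadic cubes $Q$. We set $\bar\mu\coloneqq\mu+\Ln$.

\begin{lemma}\label{lem:majorant}
Let $\{u_i\}_{i\in\N}$ be admissible with defect measure $\mu$, and let $Q_0\in\D_0$. After passage to a subsequence \textup{(}not relabeled\textup{)} there exist integers $0=m_0<m_1<\dots$, functions $f_j\colon Q_0\to[0,\infty)$, and an integrable function $\gamma\colon[0,\infty)\to[0,\infty)$ that is constant on each interval $[k,k+1)$, $k\in\N_0$, with the following properties.
\begin{enumerate}[\upshape(a)]
\item $f_j$ is constant on each cube of generation $m_j$.
\item $\limsup_{j\to\infty}(|d_j|-f_j)\le0$ holds $\Hm$-almost everywhere in $Q_0$.
\item $\int_Rf_j\,d\nu\le C\bar\mu(R)$ for every Frostman measure $\nu$ and every dyadic cube $R\subset Q_0$ of generation at most $m_{j-1}$.
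\item $\Lambda_1(\{f_j>s\})\le\gamma(s)$ for $0\le s\le j$.
\end{enumerate}
These properties are inherited by every further subsequence, with $f_j$ and $m_j$ relabeled accordingly.
\end{lemma}

\begin{proof}
The last assertion is immediate from the form of (a)--(d). We construct the indices $i_j$ of the subsequence inductively, starting from $i_0=m_0=0$. Suppose that $i_{j-1}$ and $m_{j-1}$ have been chosen. For each of the finitely many cubes $R\subset Q_0$ of generation $m_{j-1}$ we apply \eqref{eq:strong} with $K=\overline R$, $\delta=\ell(R)$ and $t=2^{-j-1}$. As $\mu(\overline R)=\mu(R)$ and $\Ln(R)>0$, there is $i_j>i_{j-1}$ such that
\[
\sum_{k\ge-j}2^k\Lambda_{\ell(R)}(R\cap\{|d_{i_j}|>2^k\})<C\bar\mu(R)
\]
for all these cubes. Hence for each $k\ge-j$ we can cover $Q_0\cap\{|d_{i_j}|>2^k\}$ by a family $\mathcal P_k$ of dyadic cubes, each contained in one of the cubes $R$, such that
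\begin{equation}\label{eq:covers}
\sum_{k\ge-j}2^k\sum_{P\in\mathcal P_k,\,P\subset R}\ell(P)^{n-1}\le C\bar\mu(R)\quad\text{for every }R.
\end{equation}
In particular $\sum_{k\ge-j}\sum_{P\in\mathcal P_k}\ell(P)^{n-1}<\infty$. We retain finitely many of the pairs $(k,P)$, in such a way that the union $Z_j$ of the cubes in the discarded pairs satisfies $\Lambda_1(Z_j)\le2^{-j}$. Let $f_j$ be the maximum of the functions $2^{k+1}\one_P$ over the retained pairs (zero if there are none), and choose $m_j>m_{j-1}$ so that (a) holds.

If $x\in Q_0\setminus Z_j$ and $2^k<|d_{i_j}(x)|\le2^{k+1}$ with $k\ge-j$, then $f_j(x)\ge2^{k+1}$. Thus $|d_{i_j}|\le f_j+2^{-j}$ on $Q_0\setminus Z_j$, which gives (b). For cubes of generation $m_{j-1}$, property (c) follows from \eqref{eq:covers}, and for larger cubes it follows by summation.

It remains to arrange (d). The set $\{f_j>2^k\}$ is covered by the cubes of $\bigcup_{l\ge k}\mathcal P_l$. By \eqref{eq:covers}, the numbers $b_{j,k}\coloneqq\Lambda_1(\{f_j>2^k\})\in[0,1]$ therefore satisfy $\sum_{k\ge0}2^kb_{j,k}\le C\bar\mu(Q_0)$. Passing to a further subsequence, we may assume that $b_{j,k}\to b_k$ for each $k\ge0$, and that $b_{j,k}\le b_k+4^{-k}$ whenever $0\le k\le j$. By Fatou's lemma $\sum_k2^kb_k<\infty$. So we can take $\gamma\coloneqq1$ on $[0,1)$ and $\gamma\coloneqq b_k+4^{-k}$ on $[2^k,2^{k+1})$.
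\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cesaro}]
For any subsequence under consideration we write
\[
F\coloneqq\limsup_{N\to\infty}\frac1N\sum_{j=1}^N|d_j|.
\]
This Borel function does not change if finitely many terms are dropped.

\subsubsection*{Step 1.}
Fix $Q_0\in\D_0$ and a subsequence with the properties (a)--(d) of Lemma~\ref{lem:majorant}. We claim that for every Borel set $Z\subset Q_0$ and every Frostman measure $\nu$ concentrated on $Z$,
\begin{equation}\label{eq:frostman}
\int F\,d\nu\le C\bar\mu(Z).
\end{equation}
Let $\mathcal F_j$ be the $\sigma$-algebra on $Q_0$ generated by the cubes of generation $m_j$, and put $\hat f_j\coloneqq\min\{f_j,j\}$. From (d) we get $\sum_j\nu(\{f_j>j\})\le\sum_j\gamma(j)<\infty$. So at $\nu$-almost every point we have $\hat f_j=f_j$ for all large $j$. Since $\sum_{j\ge s}j^{-2}\le2/s$ for $s>0$, property (d) also gives
\[
\sum_{j=1}^\infty\frac1{j^2}\int\hat f_j^2\,d\nu\le\sum_{j=1}^\infty\frac1{j^2}\int_0^j2s\gamma(s)\,ds\le4\int_0^\infty\gamma(s)\,ds<\infty.
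\]
Let $e_j$ be the conditional expectation of $\hat f_j$ given $\mathcal F_{j-1}$, with respect to $\nu$. By (a), the partial sums of $\sum_j(\hat f_j-e_j)/j$ form a martingale, and we have just seen that it is bounded in $L^2(\nu)$. Hence it converges $\nu$-almost everywhere, and Kronecker's lemma shows that $\frac1N\sum_{j=1}^N(\hat f_j-e_j)\to0$ holds $\nu$-almost everywhere. Together with (b) and $\nu\le C\Hm$ this yields $F\le\limsup_je_j$ at $\nu$-almost every point.

Now let $R_j(x)$ be the cube of generation $m_{j-1}$ that contains $x$. By (c) and the differentiation theorem for dyadic cubes, for $\nu$-almost every $x$ we have
\[
e_j(x)\le C\,\frac{\bar\mu(R_j(x))}{\nu(R_j(x))}\to C\,\frac{d\bar\mu}{d\nu}(x),
\]
where $d\bar\mu/d\nu$ is the density of the absolutely continuous part of $\bar\mu$. Integration over $Z$ proves \eqref{eq:frostman}.

\subsubsection*{Step 2.}
We apply Lemma~\ref{lem:majorant} successively to all cubes $Q_0\in\D_0$ and pass to a diagonal subsequence. Then \eqref{eq:frostman} holds for every further subsequence and every $Q_0$. Let $Z$ be a $\sigma$-finite Borel set, decomposed as in (F2). We use \eqref{eq:frostman} for $\nu=c_n\Hm\mres Z_m$, note that $\Ln(Z_m)=0$, and sum over $m$ to find
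\begin{equation}\label{eq:sigmafinite}
\int_ZF\,d\Hm\le C\mu(Z).
\end{equation}
By (F3) it follows that $\Hm(\{F>\eps\})\le C\mu(\R^n)/\eps$ for all $\eps>0$. Hence $\{F>0\}$ is $\sigma$-finite, and \eqref{eq:sigmafinite} with $Z=B\cap\{F>0\}$ proves \eqref{eq:fatou}. Moreover, $\mu(\{F>0\}\setminus\Theta_\mu)=0$ by (F1), so that
\begin{equation}\label{eq:outside}
F=0\quad\text{$\Hm$-almost everywhere in }\R^n\setminus\Theta_\mu.
\end{equation}

\subsubsection*{Step 3.}
Finally we decompose the $\sigma$-finite set $\Theta_\mu$ into sets $Z_m$ as in (F2). Since
\[
c_n\int_{Z_m}\max\{|d_i|-1,0\}\,d\Hm\le\int_1^\infty\Lambda_1(\overline{Z_m}\cap\{|d_i|>s\})\,ds,
\]
by \eqref{eq:strong} a tail of the sequence $\{d_i\}_{i\in\N}$ is bounded in $L^1(Z_m,\Hm)$. We apply Koml\'os' theorem on each $Z_m$ and diagonalize once more. This gives a subsequence and a Borel function $g$ on $\Theta_\mu$ such that \eqref{eq:cesaro} holds $\Hm$-almost everywhere in $\Theta_\mu$, for every further subsequence. Setting $g\coloneqq0$ elsewhere, we obtain \eqref{eq:cesaro} on all of $\R^n$ from \eqref{eq:outside}. As $|g|\le F$ holds $\Hm$-almost everywhere, $g$ is integrable by \eqref{eq:fatou}.
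\end{proof}

\section{Sequences with large exceptional sets}\label{sec:large}

In this section we prove the remaining parts of Theorems~\ref{thm:gauge}--\ref{thm:measures}. All exceptional sets will contain upper limits of unions of small cubes. Lower bounds for sets of this type are classical in Diophantine approximation, and the next lemma is in the spirit of the mass transference principle of Beresnevich and Velani \cite{BeVe}. We need a version for a general reference measure, and we prove it by means of Mazur's lemma.

\begin{lemma}\label{lem:baire}
Let $h$ be a gauge function, and let $\nu$ be a nonzero finite measure concentrated on a cube $Q_0\in\D_0$ with $\max_{Q\in\D_k}\nu(Q)/h(2^{-k})\to0$ as $k\to\infty$. For $i\in\N$ let $\lambda_i=\varphi_i\nu$, where $\varphi_i\ge0$ is a bounded Borel function that vanishes outside of a finite union $A_i\subset Q_0$ of dyadic cubes. Suppose that
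\[
\sup_{i\in\N}\,\sup_{Q\text{ dyadic}}\frac{\lambda_i(Q)}{h(\ell(Q))}<\infty,
\]
and that for each dyadic cube $Q$ we have $\lambda_i(Q)=\nu(Q)$ for all large $i$. Then for every infinite set $I\subset\N$, the set $\limsup_{i\in I}\overline{A_i}$ is not $\sigma$-finite with respect to $\mathcal H^h$.
\end{lemma}

\begin{proof}
The assumptions pass to subsequences, so we may take $I=\N$. Put $a\coloneqq\nu(Q_0)$. We identify a measure $\lambda$ on $Q_0$ with the family $(\lambda(Q)/h(\ell(Q)))_Q$, indexed by the dyadic subcubes of $Q_0$. For bounded $\varphi$ the measure $\varphi\nu$ then belongs to the Banach space $c_0$. Let $X$ be the closure in $c_0$ of the convex set of measures $\varphi\nu$ of mass $a$ with bounded $\varphi\ge0$. Each $\xi\in X$ defines an additive function on the finite unions $A$ of dyadic subcubes, and $\xi\mapsto\xi(A)$ is continuous.

The measures whose density is a dyadic step function are dense in $X$. Indeed, replacing $\varphi$ by its $\nu$-averages on the cubes of generation $k$ does not change the mass of any cube of generation at most $k$, and it changes the mass of any other cube $Q$ by at most $\|\varphi\|_\infty\nu(Q)$. If $\varphi$ is such a step function, then the measures $\varphi\lambda_i$ lie in $X$ for large $i$, are bounded in $c_0$, and converge to $\varphi\nu$ in each coordinate. Hence they converge weakly in $c_0$. By Mazur's lemma, $\varphi\nu$ is for every $k$ a norm limit of convex combinations of the measures $\varphi\lambda_i$ with $i\ge k$. It follows that the open sets
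\[
O_k\coloneqq\{\xi\in X\colon\xi(A_k\cup\dots\cup A_l)>a-2^{-k}\text{ for some }l\ge k\}
\]
are dense in $X$. By Baire's theorem there exists $\xi\in\bigcap_kO_k$.

Take measures of mass $a$ that converge to $\xi$ in $c_0$, and let $\lambda$ be a weak* limit of a subsequence of them. Then $\lambda(\R^n)=a$, and $\lambda(\overline A)\ge\xi(A)$ for every finite union $A$ of dyadic subcubes. Thus $\lambda(\bigcup_{i\ge k}\overline{A_i})>a-2^{-k}$ for all $k$, and so $\lambda(\limsup_i\overline{A_i})=a>0$. On the other hand, a ball $B(x,2r)$ is covered by at most $C$ dyadic cubes with side length in $(r/2,r]$. Since the ball is open and $\xi\in c_0$, we obtain $\sup_x\lambda(B(x,2r))=o(h(r))$ as $r\to0$. Therefore $\lambda$ vanishes on all sets of finite $\mathcal H^h$-measure, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauge}\textup{(ii)}]
As $h$ is nondecreasing and $\limsup_{r\to0}h(r)/r^{n-1}>0$, there are $c>0$ and positive integers $k_1<k_2<\dots$ such that $r_i\coloneqq2^{-nk_i}$ satisfies $h(r_i)\ge cr_i^{n-1}$. Put $\rho_i\coloneqq2^{-(n-1)k_i}$, so that $\rho_i^n=r_i^{n-1}$. In each dyadic subcube of $Q_0\coloneqq[0,1)^n$ of side length $\rho_i$ we select one dyadic cube $P$ of side length $r_i$. Let $A_i$ be the union of these $r_i^{1-n}$ cubes, let $U_i$ be the union of the cubes $3P$, and define $u_i\coloneqq\one_{U_i}$. Then $|Du_i|(\R^n)\le2n3^{n-1}$ and $\Ln(U_i)\le3^nr_i$. So the sequence is admissible with limit $0$, and $u_i^*=1$ on $\overline{A_i}$.

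It suffices to check the assumptions of Lemma~\ref{lem:baire} for $\nu\coloneqq\Ln\mres Q_0$ and $\lambda_i\coloneqq r_i^{-1}\Ln\mres A_i$. The function $r^n/h(r)$ is nondecreasing and is at most $r_i/c$ at $r=r_i$, so it tends to $0$ as $r\to0$. Let $Q\subset Q_0$ be a dyadic cube of side length $\ell$. If $\ell\ge\rho_i$, then $\lambda_i(Q)=\nu(Q)=\ell^n\le h(\ell)/h(1)$. If $r_i\le\ell<\rho_i$, then $\lambda_i(Q)\le r_i^{n-1}\le h(\ell)/c$. Finally, if $\ell<r_i$, then
\[
\lambda_i(Q)\le\frac{\ell^n}{r_i}\le\frac{r_i^{n-1}}{h(r_i)}\,h(\ell)\le\frac{h(\ell)}c.\qedhere
\]
\end{proof}

For Theorem~\ref{thm:defect} we have to prescribe the defect measure. The following lemma reduces this task to the choice of suitable cubes.

\begin{lemma}\label{lem:realize}
Let $\mu$ be a finite measure and $M>0$. For $i\in\N$ let $\mathcal P_i$ be a finite family of dyadic cubes of generation at least $i$ such that
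\begin{equation}\label{eq:budget}
\sum_{P\in\mathcal P_i,\,P\subset R}\ell(P)^{n-1}\le M\mu(R)\quad\text{for all }R\in\D_i,
\end{equation}
and let $U_i\coloneqq\bigcup_{P\in\mathcal P_i}3P$. Then there are an infinite set $I_0\subset\N$ and an admissible sequence $\{u_i\}_{i\in I_0}$, with limit $0$ and defect measure $\mu$, such that for every infinite set $I\subset I_0$ the exceptional set of $\{u_i\}_{i\in I}$ contains $\limsup_{i\in I}U_i$.
\end{lemma}

\begin{proof}
Put $z_i\coloneqq\kappa\one_{U_i}$ with $\kappa\coloneqq(2n3^{n-1}M)^{-1}$. Since $\Ln(U_i)\le3^n2^{-i}M\mu(\R^n)$, we have $z_i\to0$ almost everywhere. The perimeter measure of $U_i$ is at most the sum of the perimeter measures of the cubes $3P$. Hence $|Dz_i|(\R^n)\le\mu(\R^n)$, and for nonnegative $\psi\in C_c(\R^n)$ we have
\[
\int\psi\,d|Dz_i|\le\sum_{R\in\D_i}\mu(R)\sup_{3R}\psi\to\int\psi\,d\mu.
\]
So along an infinite set $I_0$ we get $|Dz_i|\wto\mu'$ for a measure $\mu'\le\mu$.

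Choose nonnegative functions $\psi_i\in C_c^\infty(\R^n)$ with bounded integrals and $\psi_i\Ln\wto\mu-\mu'$, and put $y_i(x)\coloneqq N_i^{-1}\psi_i(x)\dist(N_ix_1,\Z)$. If the numbers $N_i$ grow fast enough, then $y_i\to0$ uniformly and $|\nabla y_i|-\psi_i\to0$ in $L^1(\R^n)$. Let $u_i\coloneqq z_i+y_i$. Since $Dz_i$ is singular, $|Du_i|=|Dz_i|+|\nabla y_i|\Ln\wto\mu$ along $I_0$. Finally, $u_i^*\ge\kappa$ on the open set $U_i$.
\end{proof}

We first treat measures that are concentrated on a $\sigma$-finite set.

\begin{proposition}\label{prop:sigma}
Let $\mu$ be a finite measure concentrated on a $\sigma$-finite set. Then there exist an $\Hm$-negligible $G_\delta$ set $G_0$ and an admissible sequence with defect measure $\mu$ such that, for every subsequence, $E$ contains a $G_\delta$ set $G$ with $\mu(\R^n\setminus(G\cup G_0))=0$.
\end{proposition}

\begin{proof}
By the Lebesgue decomposition and (F4), we can write $\mu=\theta\Hm+\mu_s$, where $\theta\ge0$ is a Borel function with $\sigma$-finite positivity set and $\mu_s$ is concentrated on an $\Hm$-negligible $G_\delta$ set $G_0$. Split $\{\theta>0\}$ into disjoint bounded Borel sets $Z_m$ of finite $\Hm$-measure such that $\theta\ge\theta_m$ on $Z_m$, with constants $\theta_m\in(0,1]$.

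Let $m\le i$, and let $R\in\D_i$ satisfy $\Hm(Z_m\cap R)>0$. As $n\ge2$, the measure $\Hm\mres Z_m$ has no atoms. So there is a Borel set $B\subset Z_m\cap R$ with $\Hm(B)=\theta_m\Hm(Z_m\cap R)$. We cover $B$ by dyadic subcubes $P$ of $R$ with
\[
\sum_P\ell(P)^{n-1}\le C\Hm(B)\le C\mu(Z_m\cap R),
\]
and we retain finitely many of them that cover at least half of the $\Hm$-measure of $B$. Let $\mathcal P_i$ consist of all cubes retained for all such $m$ and $R$. Then \eqref{eq:budget} holds, and we take the sequence from Lemma~\ref{lem:realize}.

Let $I\subset I_0$ be infinite and $V_k\coloneqq\bigcup_{i\in I,\,i\ge k}U_i$. By considering a sufficiently large $i\in I$ we see that
\[
\Hm(V_k\cap Z_m\cap Q)\ge\frac{\theta_m}2\,\Hm(Z_m\cap Q)
\]
for every $m$ and every dyadic cube $Q$. The differentiation theorem now gives $\Hm(Z_m\setminus V_k)=0$. Hence $G\coloneqq\bigcap_kV_k$ has the required properties.
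\end{proof}

For the other measures we use Lemma~\ref{lem:baire}. This requires concentrating a Frostman measure on few cubes, while keeping it absolutely continuous with respect to the original one.

\begin{lemma}\label{lem:thick}
Let $\nu$ be a Frostman measure and let $R$ be a dyadic cube with $\nu(R)>0$. Then there are a finite family $\mathcal P$ of dyadic subcubes of $R$ and a bounded Borel function $\varphi\ge0$, vanishing outside of their union, such that
\[
\sum_{P\in\mathcal P}\ell(P)^{n-1}\le2\nu(R),\qquad\int\varphi\,d\nu=\nu(R),
\]
and $\frac14\varphi\nu$ is a Frostman measure.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the set of Frostman measures that have a bounded density with respect to $\nu$. For a dyadic cube $Q$ put $m(Q)\coloneqq\sup_{\lambda\in\mathcal M}\lambda(Q)$, and call $Q$ \emph{thick} if $m(Q)>\frac12\ell(Q)^{n-1}$. Let $B$ be the set of points of $Q$ that lie in no thick cube contained in $Q$. For every $\lambda\in\mathcal M$, the measure $\lambda\mres Q+\frac12\nu\mres B$ belongs to $\mathcal M$, because a subcube of $Q$ that meets $B$ is not thick. Thus $m(Q)\ge m(Q)+\frac12\nu(B)$, that is, $\nu(B)=0$.

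Let $T_1,T_2,\dots$ be the maximal cubes among the thick subcubes $T$ of $R$ with $\ell(T)^{n-1}\le\nu(R)$. They are disjoint, and by the above they cover $\nu$-almost all of $R$. We go through this list and accept a cube if, together with the cubes accepted before, it satisfies
\begin{equation}\label{eq:packing}
\sum_{P\text{ accepted},\ P\subset Q}\ell(P)^{n-1}\le2\ell(Q)^{n-1}\quad\text{for all dyadic cubes }Q\subset R.
\end{equation}
At the end, each $T_j$ lies in a dyadic cube $Q\subset R$ for which the sum in \eqref{eq:packing} is at least $\ell(Q)^{n-1}$, and hence at least $\nu(Q)$. Indeed, we can take $Q=T_j$ if $T_j$ was accepted, and otherwise a cube that caused the rejection. Summing over the maximal ones among these cubes $Q$ shows that $\sum_{P\text{ accepted}}\ell(P)^{n-1}\ge\nu(R)$. So a finite initial segment $\mathcal P$ of the accepted cubes satisfies
\[
\tfrac12\nu(R)\le\sum_{P\in\mathcal P}\ell(P)^{n-1}\le\tfrac32\nu(R).
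\]
For each $P\in\mathcal P$ choose $\lambda_P\in\mathcal M$ concentrated on $P$ with mass $\frac12\ell(P)^{n-1}$, and let $\lambda\coloneqq\sum_P\lambda_P$. A dyadic cube either lies in one cube of $\mathcal P$ or contains all those that it meets. Hence $\lambda\in\mathcal M$ by \eqref{eq:packing}. Since $\lambda(R)\ge\nu(R)/4$, we can take $\varphi\nu\coloneqq\frac{\nu(R)}{\lambda(R)}\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:defect}, \textup{(i)}$\Rightarrow$\textup{(ii)}]
Assume (i), in any of its three versions. We first show that $\mu$ is concentrated on $\Theta_\mu$. If not, then by (F1) there is a compact set $K$ that satisfies \eqref{eq:decay} and $\mu(K\cap Q_0)>0$ for some $Q_0\in\D_0$. For small $c\in(0,1]$, the measure $\nu\coloneqq c\mu\mres(K\cap Q_0)$ is a Frostman measure. We apply Lemma~\ref{lem:thick} in each $R\in\D_i$ with $\nu(R)>0$. Let $\mathcal P_i$ be the collection of all resulting cubes, $A_i$ their union, and $\lambda_i$ the sum of the resulting measures $\varphi\nu$. Then $\lambda_i(Q)=\nu(Q)$ for the cubes of generation at most $i$, and $\lambda_i(Q)\le4\ell(Q)^{n-1}$ for all dyadic cubes. So Lemma~\ref{lem:baire} applies with $h(r)=r^{n-1}$. As $\nu\le\mu$, also \eqref{eq:budget} holds. Since $\overline{A_i}\subset U_i$, Lemma~\ref{lem:realize} now gives an admissible sequence with defect measure $\mu$ no subsequence of which has a $\sigma$-finite exceptional set. This contradicts (i).

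Thus $\mu$ is concentrated on a $\sigma$-finite set, and we can apply (i) to the sequence from Proposition~\ref{prop:sigma}. For the resulting subsequence, $\mu$ is concentrated on the $G_\delta$ set $G\cup G_0$, where $G\subset E$ and $\Hm(G_0)=0$. This set is therefore $\sigma$-finite, of finite $\Hm$-measure, or $\Hm$-negligible if $E$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measures}\textup{(ii)}]
Let $q_1,q_2,\dots$ be the rational numbers in $(0,1)$, and take the sequence from Proposition~\ref{prop:sigma} for
\begin{equation}\label{eq:planes}
\mu\coloneqq\sum_{m=1}^\infty2^{-m}\Hm\mres\big([0,1]^{n-1}\times\{q_m\}\big).
\end{equation}
Fix a subsequence. Since $\mu(G_0)=0$, the set $E$ contains a set $G=\bigcap_kV_k$ of full $\mu$-measure with open sets $V_k$. By Fatou's lemma the functions
\[
(0,1)\ni t\mapsto\mathcal L^{n-1}\big(\{y\in[0,1]^{n-1}\colon(y,t)\in V_k\}\big)
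\]
are lower semicontinuous, and they attain their largest possible value $1$ at each $q_m$. Hence the set $T$ on which they all equal $1$ is a dense $G_\delta$ subset of $(0,1)$. In particular $T$ contains a Cantor set, and so it carries a probability measure $\tau$ without atoms.

Let $w(x)\coloneqq\eta(x)\,\tau((-\infty,x_n))$, where $\eta\in C_c^\infty(\R^n)$ equals $1$ near $[0,1]^n$. Then $w$ is a continuous $\BV$ function with $|Dw|=\mathcal L^{n-1}\times\tau$ on $[0,1]^n$. By Fubini's theorem $|Dw|(E)\ge|Dw|(G)\ge1$. Since $\Ln(E)=0$ and $w$ has no jumps, this means that $|D^cw|(E)\ge1$.
\end{proof}

\section{Remarks and examples}\label{sec:remarks}

We close with some comments on the assumptions and on the relation to \cite{BL}.

\begin{remark}\label{rem:gauge}
Let $h$ be positive and nondecreasing with $h(0+)=0$, and put $\tilde h(r)\coloneqq\inf_{0<s\le r}(r/s)^nh(s)$. Then $\tilde h$ is either a gauge function or identically zero. A set of diameter $r$ is covered by $C(r/s)^n$ sets of diameter $s\le r$, so $\mathcal H^{\tilde h}\le\mathcal H^h\le C\mathcal H^{\tilde h}$. Theorem~\ref{thm:gauge}, applied to $\tilde h$, therefore decides the question for every nontrivial Hausdorff measure on $\R^n$.
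\end{remark}

\begin{remark}\label{rem:BL}
The measures $|D^dw|$ vanish on $\sigma$-finite sets by \cite[Proposition 3.92]{AFP}. So do the measures $\mathcal L^{n-1}\otimes\nu_y$ with atomless $\nu_y$ from \cite[Theorem 4.1]{BL}, because a $\sigma$-finite set meets almost every line of a given direction in a countable set \cite[Theorem 7.7]{Ma}. Theorem~\ref{thm:measures}(i) applies to both classes.

If $\{u_i\}_{i\in\N}$ is monotone, then so is $\{d_i(x)\}_{i\in\N}$ for $\Hm$-almost every $x$. Theorem~\ref{thm:cesaro} then shows that the whole sequence $u_i^*-u^*$ converges $\Hm$-almost everywhere to a function in $L^1(\R^n,\Hm)$. This contains \cite[Proposition 6.3]{BL}.
\end{remark}

\begin{example}\label{ex:planes}
Condition (ii) of Theorem~\ref{thm:defect} holds if the support of $\mu$ is $\sigma$-finite, and by (F4) also if $\mu$ is purely atomic. It fails for the Lebesgue measure on a cube. It also fails for the rectifiable measure \eqref{eq:planes}: as we saw above, every $G_\delta$ set of full measure contains almost all of $[0,1]^{n-1}\times\{t\}$ for uncountably many $t$.
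\end{example}

\begin{example}
The function $g$ in Theorem~\ref{thm:cesaro} cannot be omitted. If $K$ is a compact set with $\Hm(K)<\infty$, then the sequence constructed in the proof of Theorem~\ref{thm:measures}(i) has limit $u=0$, while $u_i^*\to\one_K$ everywhere. So $g=\one_K$ for every subsequence.
\end{example}

\begin{thebibliography}{99}

\bibitem{AFP} L.~Ambrosio, N.~Fusco, and D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{BL} L.~Beck and P.~Lahti, \emph{A note on the weak* and pointwise convergence of $\BV$ functions}, Nonlinear Anal. \textbf{225} (2022), 113028. Numbering as in the first version of arXiv:2009.09889.

\bibitem{BeVe} V.~Beresnevich and S.~Velani, \emph{A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures}, Ann. of Math. (2) \textbf{164} (2006), 971--992.

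\bibitem{Ch} S.~D.~Chatterji, \emph{A general strong law}, Invent. Math. \textbf{9} (1970), 235--245.

\bibitem{Da} R.~O.~Davies, \emph{Subsets of finite measure in analytic sets}, Indag. Math. \textbf{14} (1952), 488--489.

\bibitem{Gu} W.~Gustin, \emph{Boxing inequalities}, J. Math. Mech. \textbf{9} (1960), 229--239.

\bibitem{Ko} J.~Koml\'os, \emph{A generalization of a problem of Steinhaus}, Acta Math. Acad. Sci. Hungar. \textbf{18} (1967), 217--229.

\bibitem{La} P.~Lahti, \emph{Strict and pointwise convergence of $\BV$ functions in metric spaces}, J. Math. Anal. Appl. \textbf{455} (2017), 1005--1021.

\bibitem{Ma} P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{Sch} T.~Schmidt, \emph{Isoperimetric conditions, lower semicontinuity, and existence results for perimeter functionals with measure data}, arXiv:2302.13396.

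\end{thebibliography}

\end{document}
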